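\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{remi}{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\us}{\underline{s}}
\newcommand{\nw}{\mathrm{NW}}
\newcommand{\lin}{\mathrm{ll}}

\title{Consistency of kernel drift estimators for fractional diffusion:\\
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Saussereau (2014) stated that a Nadaraya--Watson estimator and a locally linear
estimator of the drift of an ergodic fractional diffusion are consistent. His
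proof identifies each estimator with a drift term plus an It\^o integral. We show
that this identification fails when the Hurst parameter $H$ differs from $1/2$,
and that the theorem, read literally, is then false. For the drift-plus-It\^o
expressions, we prove all of his consistency assertions, for every $H\in(0,1)$
and for continuous or discrete observations. The proof rests on Birkhoff's
theorem and the It\^o isometry, and it removes the original restriction on the
sampling rate.
\end{abstract}

\section{Introduction}

Kernel smoothing of the increments is a standard way to estimate the drift of an
ergodic diffusion. We discuss this method for the scalar equation
\begin{equation}\label{sde}
X_t=x_0+\int_0^t b(X_s)\dd s+B^H_t,\qquad t\ge0,
\end{equation}
where $B^H$ is a fractional Brownian motion (fBm) with Hurst parameter
$H\in(0,1)$. The aim is to recover $b(x)$ at a given point $x$ from one long
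trajectory.

For parametric drifts, likelihood methods were developed in \cite{kl,tv} and
least squares methods in \cite{hn,nt}. The non-parametric problem was taken up
by Saussereau \cite{s}. For observations at times $t_k=k\eps_n$, his
Nadaraya--Watson estimator is
\begin{equation}\label{est}
\hat b^{\nw}_{t_n,h}(x)=
\frac{\sum_{k=0}^{n-1}(t_n-t_k)^{1-2H}N((X_{t_k}-x)/h)\,(X_{t_{k+1}}-X_{t_k})}
{\sum_{k=0}^{n-1}(t_n-t_k)^{1-2H}N((X_{t_k}-x)/h)\,\eps_n}.
\end{equation}
His main theorem \cite[Theorem 6]{s} asserts that \eqref{est} and its
continuous-time analogue converge to $b(x)$ in probability, the latter almost
surely if $H<1/2$. Theorems 7(ii) and 9 of \cite{s} assert convergence in
probability for a locally linear estimator. Later, for $H>1/2$ and Lipschitz
drifts, Comte and Marie \cite{cm} and Han and Zhang \cite{hz} used Malliavin
calculus to study different ratios, built on Skorokhod integrals and Wick
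products. Comte and Marie also showed that, for $H>1/2$, the continuous-time
pathwise estimator without time weights tends to $0$. Parametric forms of this
phenomenon appear in \cite{hn,nt}.

Our purpose is to simplify the proof of the main theorem of \cite{s}, but its
statement must first be corrected. \emph{For the estimator \eqref{est}, the
theorem is false for every $H\ne1/2$.} The reason can be seen with $b(y)=-y$.
The stationary solution $\bar X$ is then Gaussian, with variance $\sigma^2$ say,
and as $\eps\to0$,
\[
\E(\bar X_\eps-\bar X_0\mid \bar X_0=x)
=-\frac{x}{2\sigma^2}\,\E(\bar X_\eps-\bar X_0)^2
\sim\frac{b(x)}{2\sigma^2}\,\eps^{2H}.
\]
So the mean increment has order $\eps^{2H}$, whereas \eqref{est} divides it by
$\eps$. Corollary~\ref{false} gives the rigorous statement, and it covers
continuous observations as well.

The arguments of \cite{s} are carried out on another expression, which we denote
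by $\tilde b^{\nw}$. It is given by the error decompositions
\cite[(18), (19)]{s}, and is treated there as equal to $\hat b^{\nw}$. For
$\tilde b^{\nw}$ we prove every assertion of \cite[Theorem 6]{s} under the same
hypotheses, except that the condition $n\asymp t_n^\gamma$ with
$\gamma>1+m^2H$ is weakened to $\eps_n\to0$, $t_n\to\infty$. This is
Theorem~\ref{main}, and Theorem~\ref{mainll} does the same in the locally linear
case. When $H=1/2$ we have $\tilde b=\hat b$, so the estimators themselves are
consistent. When $H\neq1/2$, the expression $\tilde b$ involves the unknown
drift, and we do not propose a computable substitute.

The proof in \cite{s}, the only earlier one we know of, goes through an
exponential martingale inequality, conditional deviation bounds, a fractional
Toeplitz lemma, a Fernique-type estimate for H\"older norms on growing intervals,
and an almost sure ergodic theorem for the sampled path. We use none of these
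results. After time is rescaled to $[0,1]$, the weight in \eqref{est} converges
to a fixed integrable function. Birkhoff's theorem then gives the limits of the
denominator and of the drift term, and the It\^o isometry shows that the noise
term vanishes.

Section~\ref{prelim} contains the hypotheses and the ergodic argument.
Sections~\ref{nada} and~\ref{loclin} treat the Nadaraya--Watson and locally
linear cases. The proof of the corrected main theorem is complete at the end of
Section~\ref{cons}. Section~\ref{proofs} is needed only for the counterexamples.

\section{Preliminaries}\label{prelim}

\subsection{Notation and assumptions}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $C_c$, $C^1_c$ for the
continuous and the continuously differentiable functions on $\R$ with compact
support. Constants $C$ depend neither on time nor on $n$. The first two
hypotheses below are Hypotheses 1(b), 1(c) and 2 of \cite{s}.

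\begin{hyp}\label{hb}
The function $b$ is of class $C^1$, and for some $c_b,L>0$ and $m\in\mathbf N$,
\[
|b(y)|+|b'(y)|\le c_b(1+|y|^m),\qquad
(b(y)-b(z))(y-z)\le-L|y-z|^2,\qquad y,z\in\R.
\]
\end{hyp}

\begin{hyp}\label{hN}
The kernel $N$ is of class $C^1$, takes values in $[0,1]$ and vanishes outside
$[-1,1]$.
\end{hyp}

\begin{hyp}\label{ht}
Discrete observations are made at the times $t_k=k\eps_n$, $0\le k\le n$, where
$\eps_n\to0$ and $t_n=n\eps_n\to\infty$.
\end{hyp}

The point $x$ is fixed. For $0<h\le1$ we put $N_h(y)=N((y-x)/h)$, and we let
$L_x=\max_{|y-x|\le1}|b'(y)|$.

One notation will cover both observation schemes. Under continuous observation,
$\us=s$. Under discrete observation, $\us=t_k$ for $s\in[t_k,t_{k+1})$, the
horizon is $t=t_n$, and $t\to\infty$ means $n\to\infty$. The normalized time
weight is
\[
K_t(s)=t^{2H-2}(t-\us)^{1-2H}=t^{-1}q_t(s/t),\qquad 0\le s<t.
\]
With $q(u)=(1-u)^{1-2H}$, we have $q_t=q$ in the continuous case and
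$q_t(u)=q(\lfloor nu\rfloor/n)$ in the discrete case. Both $q$ and $1/q$ are
integrable on $(0,1)$, and we set $\kappa=\int_0^1q$. Since $q$ is monotone and
continuous on $[0,1)$ with $q(0)=1$,
\begin{equation}\label{q}
0\le q_t\le1+q,\qquad\text{and by dominated convergence}\qquad
\int_0^1|q_t-q|\to0 .
\end{equation}

\subsection{The fundamental martingale}

Let $w_H(t,s)=c_Hs^{1/2-H}(t-s)^{1/2-H}$. By \cite{nvv,kl}, there is a standard
Brownian motion $B$, with the same filtration as $(B^H_t)_{t\ge0}$, such that
\[
M^H_t:=\int_0^tw_H(t,s)\dd B^H_s=\frac{c_H}{\alpha_H}\int_0^ts^{1/2-H}\dd B_s .
\]
The positive constants $c_H,\alpha_H$ are those of \cite[(4), (15)]{s}. For
$H=1/2$ they equal $1$, and $B=B^H$. The corresponding transform of $X$ is
\begin{equation}\label{Y}
Y_t=x_0+\int_0^tw_H(t,s)\dd X_s=x_0+A_t+M^H_t,\qquad
A_t=\int_0^tw_H(t,s)b(X_s)\dd s .
\end{equation}
The consistency proofs use only the fact that $X$ is adapted to the filtration of
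the Brownian motion $B$.

\subsection{Ergodic properties}

We take from the literature the same facts as \cite[Section 2.3]{s} does; see
\cite[Section 4]{gkn} and \cite[Section 2.1]{nt}. On the canonical space of the
two-sided fBm, the shifts $\theta_t\omega=\omega(t+\cdot)-\omega(t)$ form an
ergodic measure-preserving flow. Under Hypothesis~\ref{hb}, for every
$H\in(0,1)$, equation \eqref{sde} has a unique solution, which is adapted.
Moreover, there is a random variable $\bar X_0$ with finite moments of all orders
such that $\bar X_t=\bar X_0\circ\theta_t$ is the solution with initial value
$\bar X_0$. We denote the law of $\bar X_0$ by $\mu$ and write
$\mu(f)=\int f\dd\mu$. As in \cite{s}, we assume the following.

\begin{hyp}\label{hmu}
We have $\mu(N_h)>0$ for all small $h$.
\end{hyp}

The difference $X-\bar X$ has derivative $b(X)-b(\bar X)$, so
Hypothesis~\ref{hb} gives
\begin{equation}\label{contr}
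|X_t-\bar X_t|\le e^{-Lt}|x_0-\bar X_0| .
\end{equation}
Hence $X_t$ and $b(X_t)$ are bounded in $L^p$ for every finite $p$. It follows
that
\begin{equation}\label{incr}
\|X_s-X_r\|_p\le C|s-r|^H,\qquad r,s\ge0,
\end{equation}
by \eqref{sde} when $|s-r|\le1$ and by boundedness otherwise. Consequently, for
$g=b$ and for $g\in C_c$,
\begin{equation}\label{omega}
\omega_g(\eps):=\sup_{|s-r|\le\eps}\|g(X_s)-g(X_r)\|_2\to0
\qquad\text{as }\eps\to0 .
\end{equation}
For $g=b$, use $|b(y)-b(z)|\le c_b(1+|y|^m+|z|^m)|y-z|$ and H\"older's
inequality. For $g\in C_c$, use $|g(y)-g(z)|\le\eta+C_\eta|y-z|$ with $\eta>0$
arbitrary. This way of controlling a discretization by moments is taken from
\cite{nt}.

The averages that we need are
\[
D_t(f)=\int_0^tK_t(s)f(X_{\us})\dd s .
\]

\begin{prop}\label{ergo}
Assume Hypotheses \ref{hb} and \ref{ht}, and let $f\in C_c$. Then
$D_t(f)\to\kappa\mu(f)$, almost surely under continuous observation and in
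probability under discrete observation.
\end{prop}

\begin{proof}
By Birkhoff's theorem, \eqref{contr} and the uniform continuity of $f$, we have
$t^{-1}\int_0^tf(X_s)\dd s\to\mu(f)$ almost surely. On this event,
\[
\int_0^1\phi(u)f(X_{tu})\dd u\to\mu(f)\int_0^1\phi(u)\dd u
\]
whenever $\phi=\mathbf 1_{[0,v]}$. These functions span a dense subspace of
$L^1(0,1)$ and $f$ is bounded, so the same holds for all $\phi\in L^1(0,1)$. The
choice $\phi=q$ gives the continuous case. In the discrete case, \eqref{q} and
\eqref{omega} give
\[
\E\Bigl|D_t(f)-\int_0^1q(u)f(X_{tu})\dd u\Bigr|
\le\|f\|_\infty\int_0^1|q_t-q|+\kappa\,\omega_f(\eps_n)\to0 .\qedhere
\]
\end{proof}

\section{The Nadaraya--Watson estimator}\label{nada}

\subsection{Construction and decomposition}

For $f\in C_c^1$, let
\[
\hat S_t(f)=\int_0^tK_t(s)f(X_{\us})\dd X_s .
\]
Under discrete observation this is a finite sum, and \eqref{est} equals
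$\hat S_t(N_h)/D_t(N_h)$. As in \cite{s}, a ratio with zero denominator is set to
$0$. The continuous-time case is discussed in Section~\ref{literal}.

In \cite[Section 3.1]{s}, formula \eqref{Y} is used to read $\mathrm dY_s$ both
as $w_H(t,s)\dd X_s$ and as $w_H(t,s)b(X_s)\dd s+\mathrm dM^H_s$. The effect is
to replace
\begin{equation}\label{subst}
\mathrm dX_s\qquad\text{by}\qquad
b(X_s)\dd s+\alpha_H^{-1}(t-s)^{H-1/2}\dd B_s .
\end{equation}
This is exact for $H=1/2$. For other $H$ it overlooks that the kernel in
\eqref{Y} depends on the upper limit of integration. We therefore give the result
of the substitution its own name.

\begin{defi}\label{def}
For $f\in C_c$, let
\begin{equation}\label{decomp}
\tilde S_t(f)=D_t(fb)+R_t(f)+\alpha_H^{-1}I_t(f),
\end{equation}
where
\[
R_t(f)=\int_0^tK_t(s)f(X_{\us})\bigl(b(X_s)-b(X_{\us})\bigr)\dd s,\qquad
I_t(f)=\int_0^tK_t(s)f(X_{\us})(t-s)^{H-1/2}\dd B_s .
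\]
We set $\tilde b^{\nw}_{t,h}(x)=\tilde S_t(N_h)/D_t(N_h)$.
\end{defi}

In the notation of \cite[(18), (19)]{s}, this ratio is exactly
$b(x)+\xi_{x,h}+r^{\mathrm{loc}}_{x,h}$ under continuous observation, and
$b(x)+\xi_{x,h}+r^{\mathrm{loc}}_{x,h}+r^{\mathrm{traj}}_{x,h}$ under discrete
observation.

\subsection{Consistency}\label{cons}

\begin{theo}\label{main}
Assume Hypotheses \ref{hb}--\ref{hmu} and let $H\in(0,1)$. For each small $h$,
under either observation scheme,
\[
\tilde b^{\nw}_{t,h}(x)\xrightarrow[t\to\infty]{}
\beta_h:=\frac{\mu(N_hb)}{\mu(N_h)}\quad\text{in probability},
\qquad\text{and}\qquad|\beta_h-b(x)|\le L_xh .
\]
Under continuous observation with $H\le1/2$, the convergence is almost sure. In
particular, $\tilde b^{\nw}_{t,h}(x)\to b(x)$ in these senses as $t\to\infty$ and
then $h\to0$.
\end{theo}

\begin{proof}
The bound on $\beta_h$ holds because $\beta_h$ is an average of $b$ over
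$[x-h,x+h]$. By Proposition~\ref{ergo}, $D_t(N_h)\to\kappa\mu(N_h)>0$. So it
suffices to show that
\begin{equation}\label{num}
\tilde S_t(f)\to\kappa\mu(fb),\qquad f\in C_c .
\end{equation}
The first term of \eqref{decomp} has this limit, again by
Proposition~\ref{ergo}. We check that the other two tend to $0$.

\smallskip
\emph{Step 1: Convergence in probability.}
The term $R_t(f)$ vanishes under continuous observation. Under discrete
observation, \eqref{q} and \eqref{omega} give
$\E|R_t(f)|\le(1+\kappa)\|f\|_\infty\,\omega_b(\eps_n)\to0$. In both cases, the
It\^o isometry and \eqref{q} give
\[
\E I_t(f)^2\le\|f\|_\infty^2\,t^{2H-2}\int_0^1\frac{q_t^2}{q}
\le\|f\|_\infty^2\,t^{2H-2}\int_0^1\Bigl(\frac1q+2+q\Bigr)\to0 .
\]

\emph{Step 2: Almost sure convergence.}
Suppose that $\us=s$ and $a:=1/2-H\ge0$, and let $Z_t=\int_0^tf(X_s)\dd B_s$. If
$a=0$, then $I_t(f)=Z_t/t$. If $a>0$, integration by parts gives the continuous
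version
\[
I_t(f)=t^{-1-2a}\int_0^t(t-s)^a\dd Z_s
=t^{-1-2a}\int_0^ta(t-s)^{a-1}Z_s\dd s ,
\]
an identity also used in \cite{s}. In either case
$|I_t(f)|\le t^{-1}\sup_{s\le t}|Z_s|$ for $t\ge1$. This tends to $0$ almost
surely, because Doob's inequality gives
$\E\sum_{j\ge0}4^{-j}\sup_{s\le2^j}Z_s^2\le8\|f\|_\infty^2$.
\end{proof}

\begin{remi}
The limit is written ``$t\to\infty$, $h\to0$'' in \cite{s}. We take it in this
order, as does the proof there, which applies the ergodic theorem with $h$ fixed.
A diagonal argument then gives convergence in probability along some
deterministic $h_t\to0$. An unrestricted joint limit is impossible, even for the
classical Ornstein--Uhlenbeck process. Indeed, if $x\notin\{0,x_0\}$ and $h_n$
decreases fast enough, then with probability tending to one no observation lies
within $h_n$ of $x$, and the ratio is $0\ne b(x)$.
\end{remi}

\subsection{Inconsistency of the original estimator for $H\ne1/2$}
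\label{literal}

Under continuous observation, \cite[Definition 1]{s} gives two formulas for
$\hat b^{\nw}$, and we examine both. Formula (17) there is
$\hat S_t(N_h)/D_t(N_h)$, which for $H>1/2$ makes sense as a Young integral,
improper at $s=t$. Formula (16) is $\hat S^Y_t(N_h)/D_t(N_h)$, where
\[
\hat S^Y_t(f)=\int_0^t\frac{K_t(s)f(X_s)}{w_H(t,s)}\dd Y_s
\]
is an integral against the semimartingale $Y$. For $H<1/2$ the Young integral is
not available, and we use (16) only.

\begin{prop}\label{true}
Assume Hypotheses \ref{hb} and \ref{ht}, and let $f\in C^1_c$. The following
limits hold in probability as $t\to\infty$.
\begin{enumerate}
\item[(i)] If $H>1/2$, then $\hat S_t(f)\to0$ under either observation scheme.
\item[(ii)] If $H<1/2$, then $\eps_n^{1-2H}\hat S_t(f)\to-\kappa\mu(f')/2$ under
discrete observation.
\item[(iii)] If $H<1/2$, then $\hat S^Y_t(f)\to0$.
\item[(iv)] If $H>1/2$ and $b(y)=-y$, then $t^{1/2-H}\hat S^Y_t(f)\to c\,\mu(fb)$,
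where $c>0$ depends only on $H$.
\end{enumerate}
\end{prop}

The proof is given in Section~\ref{proofs}.

\begin{coro}\label{false}
Let $b(y)=-y$, $x=1$ and $H\ne1/2$. Assume Hypotheses \ref{hN} and \ref{ht}, with
$N\not\equiv0$. Then Hypotheses \ref{hb} and \ref{hmu} hold and $b(x)=-1$, but for
each $h<1$ the limit in probability of $\hat b^{\nw}_{t,h}(x)$ is as follows:
\[
\begin{array}{l|cc}
 & H<1/2 & H>1/2\\ \hline
\text{discrete observation, formula \eqref{est}} & -\infty & 0\\
\text{continuous observation, integral against }Y & 0 & -\infty\\
\text{continuous observation, Young integral} & \text{not defined} & 0
\end{array}
\]
\end{coro}

\begin{proof}
Here $\bar X_t=\int_{-\infty}^te^{s-t}\dd B^H_s$ is a centred Gaussian process.
Its variance $\sigma^2$ is positive, since otherwise $B^H$ would vanish. So
Hypothesis~\ref{hmu} holds. Gaussian integration by parts gives
$\mu(f')=-\mu(fb)/\sigma^2$, so the limit in (ii) is $\kappa\mu(fb)/(2\sigma^2)$.
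Now apply Propositions~\ref{ergo} and~\ref{true} to $f=N_h$, and note that
$\mu(N_hb)<0$.
\end{proof}

All the sampling rates allowed in \cite{s} satisfy Hypothesis~\ref{ht}, so no
choice of $\gamma$ avoids this counterexample.

\section{The locally linear estimator}\label{loclin}

Let $f_j(y)=((y-x)/h)^jN_h(y)$ for $j=0,1,2$, and put
\begin{equation}\label{ll}
\tilde b^{\lin}_{t,h}(x)=
\frac{D_t(f_2)\tilde S_t(f_0)-D_t(f_1)\tilde S_t(f_1)}
{D_t(f_0)D_t(f_2)-D_t(f_1)^2}.
\end{equation}
The estimator $\hat b^{\lin}$ of \cite[Definitions 2 and 3]{s} is \eqref{ll} with
$\hat S$ or $\hat S^Y$ in place of $\tilde S$. It is converted there into
\eqref{ll} by the substitution \eqref{subst}. (The discrete sums in \cite{s} omit
the index $k=0$. Its contribution to $D_t$, $\tilde S_t$ and $\hat S_t$ tends to
$0$ in $L^1$, so this affects no limit.)

\begin{theo}\label{mainll}
Under Hypotheses \ref{hb}--\ref{hmu}, the conclusions of Theorem~\ref{main} hold
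for $\tilde b^{\lin}_{t,h}(x)$, with a limit $\beta^{\lin}_h$ that satisfies
$|\beta^{\lin}_h-b(x)|\le2L_xh$.
\end{theo}

\begin{proof}
\emph{Step 1: Non-degeneracy.}
Almost surely $\bar X_t$ lies in the support of $\mu$ for all rational $t$, and
hence for all $t$. An isolated point $y$ of this support would be an atom. On
$\{\bar X_0=y\}$ the continuous path $\bar X$ would then be constant, forcing
$B^H_1=-b(y)$, an event of probability zero. So the support has no isolated
point. The open set $\{N_h>0\}$ meets it by Hypothesis~\ref{hmu}, and therefore
does so in more than one point. Thus the probability measure
$\nu(\mathrm dy)=N_h(y)\mu(\mathrm dy)/\mu(N_h)$ has positive variance.

\smallskip
\emph{Step 2: The limit.}
Let $\zeta,\zeta'$ be independent with law $\nu$. By Proposition~\ref{ergo}, the
denominator of \eqref{ll} tends to
$\kappa^2\mu(N_h)^2h^{-2}\operatorname{Var}\zeta>0$. By \eqref{num}, the ratio
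then tends to the regression intercept
\[
\beta^{\lin}_h=\E b(\zeta)-(\E\zeta-x)\,
\frac{\E[(\zeta-\zeta')(b(\zeta)-b(\zeta'))]}{\E(\zeta-\zeta')^2}.
\]
The first term is within $L_xh$ of $b(x)$. Moreover $|\E\zeta-x|\le h$, and the
fraction is at most $L_x$ in absolute value.
\end{proof}

\begin{remi}
The additional Hypothesis 5 of \cite{s} was not needed. It does hold in the
example of Corollary~\ref{false}, where $\mu$ is Gaussian. In that example each
limit in Proposition~\ref{true} is either $0$ or a fixed positive multiple of
$\mu(fb)$, and $\beta^{\lin}_h=-1$. By linearity, the table in
Corollary~\ref{false} is therefore valid for $\hat b^{\lin}$ too.
\end{remi}

\section{Proof of Proposition \ref{true}}\label{proofs}

\subsection{Proof of (i) and (ii)}

Let $F$ be a primitive of $f$; it is Lipschitz. The use of a primitive follows
\cite{nt,cm}. In Steps 1--3 the observations are discrete, and we write
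\[
\eps=\eps_n,\quad p_k=q(k/n),\quad F_k=F(X_{t_k}),\quad
\Delta_k=X_{t_{k+1}}-X_{t_k},\quad
\xi_k=\eps^{-H}(B^H_{t_{k+1}}-B^H_{t_k}).
\]
Thus $\hat S_t(f)=t^{-1}\sum_{k<n}p_kf(X_{t_k})\Delta_k$, and
$n^{-1}\sum_{k<n}p_k\le1+\kappa$ by \eqref{q}.

\smallskip
\emph{Step 1: Taylor expansion.}
Since $f'\in C_c$, for every $\eta>0$ we have
\[
\bigl|F_{k+1}-F_k-f(X_{t_k})\Delta_k-\tfrac12f'(X_{t_k})\Delta_k^2\bigr|
\le(\eta+C_\eta|\Delta_k|)\Delta_k^2 .
\]
By \eqref{incr}, the left-hand side has expectation $o(\eps^{2H})$, uniformly in
$k$. By \eqref{sde}, $\|\Delta_k-\eps^H\xi_k\|_2\le C\eps$, so that
$\E|\Delta_k^2-\eps^{2H}\xi_k^2|\le C\eps^{1+H}=o(\eps^{2H})$. Summing over $k$,
we obtain
\begin{equation}\label{exp}
\hat S_t(f)=T_n-\tfrac12\eps^{2H-1}\bigl(V_n+o(1)\bigr),
\end{equation}
where $o(1)$ tends to $0$ in $L^1$ and
\[
T_n=\frac1t\sum_{k<n}p_k(F_{k+1}-F_k),\qquad
V_n=\frac1n\sum_{k<n}p_kf'(X_{t_k})\xi_k^2 .
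\]

\emph{Step 2: The term $T_n$.}
Summation by parts gives
\[
tT_n=F_n-F_0+\sum_{k=1}^{n-1}(p_k-p_{k-1})(F_n-F_k).
\]
By \eqref{incr}, $\E|F_n-F_k|\le Ct^H(1-k/n)^H$. Hence
\begin{equation}\label{T}
\E|T_n|\le Ct^{H-1}\Bigl(1+\int_0^1|q'(u)|(1-u)^H\dd u\Bigr)\to0,
\end{equation}
since the integrand is $|1-2H|(1-u)^{-H}$. As $V_n$ is bounded in $L^1$,
\eqref{exp} now gives the discrete case of (i).

\smallskip
\emph{Step 3: The term $V_n$ for $H<1/2$.}
We use the usual blocking argument for weighted variations; compare \cite{cnw}.
With $U_k=p_kf'(X_{t_k})$,
\[
V_n-D_t(f')=\frac1n\sum_{k<n}U_k(\xi_k^2-1).
\]
Now $q$ is uniformly continuous and at most $1$. So $|U_k|\le\|f'\|_\infty$, and
by \eqref{omega}, $\max_{|j-k|\le\ell}\|U_j-U_k\|_2\to0$ for each fixed $\ell$.
Cut the indices into blocks of length $\ell$, discard the incomplete block, and
replace each $U_k$ by its value at the start of its block. The resulting error
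tends to $0$ in $L^1$. The sequence $(\xi_k)$ is stationary Gaussian, with
covariance $\rho(j)=\frac12(|j+1|^{2H}+|j-1|^{2H}-2|j|^{2H})$. Therefore
\[
\limsup_{n\to\infty}\E|V_n-D_t(f')|
\le\|f'\|_\infty\Bigl\|\frac1\ell\sum_{k<\ell}(\xi_k^2-1)\Bigr\|_2
=\|f'\|_\infty\Bigl(\frac2{\ell^2}\sum_{j,k<\ell}\rho(j-k)^2\Bigr)^{1/2}.
\]
The right-hand side tends to $0$ as $\ell\to\infty$, because $\rho(j)\to0$. Thus
$V_n\to\kappa\mu(f')$ by Proposition~\ref{ergo}, and (ii) follows from
\eqref{exp} and \eqref{T}.

\smallskip
\emph{Step 4: The Young integral for $H>1/2$.}
The chain rule and integration by parts give
\[
t\hat S_t(f)=F(X_t)-F(x_0)+\int_0^1q'(u)\bigl(F(X_t)-F(X_{tu})\bigr)\dd u .
\]
The boundary term at $u=1$ vanishes because $X$ is H\"older continuous of some
order greater than $2H-1$. So $\E|\hat S_t(f)|$ obeys the bound \eqref{T}, which
completes (i).\qed

\subsection{Proof of (iii) and (iv)}

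By \eqref{Y}, the martingale $M^H$ contributes $\alpha_H^{-1}I_t(f)$ to
$\hat S^Y_t(f)$, and we have seen that this tends to $0$ in $L^2$. Let $J_t$ be
the contribution of $A$.

\smallskip
\emph{Step 1: The case $a=1/2-H>0$.}
By Fubini's theorem, $A$ is absolutely continuous with $A'_s=c_Hs^{2a}G_s(\phi)$,
where
\[
G_s(\phi)=\int_0^1\phi(u)b(X_{su})\dd u,\qquad\phi(u)=au^a(1-u)^{a-1}.
\]
Hence $|J_t|\le\|f\|_\infty\,t^{-1}\int_0^t|G_s(\phi)|\dd s$. By \eqref{sde},
$G_s(\mathbf 1_{[0,v]})=(X_{sv}-x_0-B^H_{sv})/s$, which tends to $0$ in
$L^1(\Omega)$. Since $\E|G_s(\psi)|\le C\int_0^1|\psi|$ for every $\psi$, density
gives $\E|G_s(\phi)|\to0$. This proves (iii).

\smallskip
\emph{Step 2: The case $\delta=H-1/2>0$ and $b(y)=-y$.}
The paths of $X$ are H\"older continuous of some order greater than $\delta$. By
the Weyl--Marchaud formula for the fractional derivative (see \cite{no}), $A$ is
absolutely continuous with $A'_s=c_Hs^{-\delta}\Gamma_s$, where, for a constant
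$c'$,
\[
\Gamma_s=c's^{-\delta}b(X_s)
+\delta\int_0^s(1-v/s)^{-\delta}\,
\frac{b(X_s)-b(X_{s-v})}{v^{1+\delta}}\dd v .
\]
Thus $t^{-\delta}J_t=\int_0^1(1-u)^{-\delta}f(X_{tu})\Gamma_{tu}\dd u$. We compare
$\Gamma$ with the stationary process
\[
\bar\Gamma_s=\delta\int_0^\infty
\frac{b(\bar X_s)-b(\bar X_{s-v})}{v^{1+\delta}}\dd v .
\]
In both integrals the numerator has $L^2$ norm at most $C(v^H\wedge1)$. So the
range $v>s/2$ contributes $O(s^{-\delta})$ in $L^2$. On $v\le s/2$ we use
\eqref{contr} and dominated convergence. It follows that
$\E|f(X_s)\Gamma_s-f(\bar X_s)\bar\Gamma_s|$ is at most $C(1+s^{-\delta})$ and
tends to $0$ as $s\to\infty$. We may therefore replace $f(X)\Gamma$ by
$f(\bar X)\bar\Gamma$ in $t^{-\delta}J_t$. The $L^1$ ergodic theorem and the
density argument of Step 1 then give, in $L^1$,
\[
t^{-\delta}J_t\to\frac{\E[f(\bar X_0)\bar\Gamma_0]}{1-\delta}
=\mu(fb)\,\frac{\delta}{1-\delta}\int_0^\infty\frac{1-r(v)}{v^{1+\delta}}\dd v .
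\]
Here $r$ is the correlation function of the Gaussian process $\bar X$, and we used
$\E(\bar X_{-v}\mid\bar X_0)=r(v)\bar X_0$. The last integral is finite and
positive, since $|r|\le1$ and $1-r(v)\sim v^{2H}/(2\sigma^2)$ as $v\to0$. This
proves (iv).\qed

\end{document}
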